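\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\D}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\HH}{\mathsf H}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Sun's Series with Arbitrary Products of Harmonic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M32, 11B65, 33C20}

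\begin{abstract}
Zhou expressed certain series of Z.-W.~Sun, at seven special arguments, through cyclotomic multiple zeta values. We extend these results to all rational angles and to arbitrary products of the harmonic numbers $\HH_k^{(r)}$ and $\HH_{2k}^{(r)}$. Two of Zhou's levels drop, from $24$ to $12$ and from $18$ to $9$, and the new levels are optimal. We then show that every binomial coefficient $\binom{mk}{nk}$, or its reciprocal, multiplied by any product of its own harmonic numbers, generates multiple polylogarithms of the expected weight. The same holds for the coefficients of every irreducible algebraic hypergeometric series with parameters in $(0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\HH_m^{(r)}:=\sum_{j=1}^m j^{-r}$ and $\HH_m:=\HH_m^{(1)}$. Many conjectures of Z.-W.~Sun \cite[Section~2]{Sun} concern power series whose coefficients combine these numbers with a binomial coefficient. Their values are usually expressed through multiple polylogarithms (MPLs) \cite{Gon}
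\begin{equation}
\Li_{a_1,\dots,a_n}(z_1,\dots,z_n):=\sum_{\ell_1>\dots>\ell_n>0}\ \prod_{j=1}^n\frac{z_j^{\ell_j}}{\ell_j^{a_j}},
\end{equation}
whose weight is $a_1+\dots+a_n$. Let $\fL_w$ be the $\Q$-span of all products, of total weight $w$, of values of MPLs at algebraic arguments, on any branch. Let $\fZ_w(N)\subset\fL_w$ be the $\Q$-span of the convergent MPLs of weight $w$ with arguments in the group $\mu_N$ of $N$-th roots of unity. These are the cyclotomic multiple zeta values (CMZVs) of level $N$. We put $\fL_0=\fZ_0(N)=\Q$. A product of two subspaces of $\mathbb C$ means the span of the products of their elements.

For the central coefficient $\binom{2k}k^{\pm1}$, reductions to MPLs are known for all products of $\HH_k^{(r)}$ and $\HH_{2k}^{(r)}$; see \cite{Wei,KWY}, \cite[Section~3]{ZhouM} and the survey \cite{XZ}. Much less is known for other coefficients. Zhou \cite[Theorems~1.1 and~1.3, Section~3.3]{Zhou} obtained CMZVs from $\binom{2k}k$, $\binom{3k}k$ and $\binom{4k}{2k}$ at seven arguments. His summands contain one factor $\HH_k^{(r)}$ or $\HH_{2k}^{(r)}$, accompanied in one case by a linear form in $\HH_k,\HH_{2k},\HH_{3k}$. Sun and Zhou \cite{SZ}, following Au \cite{Au} and \cite{Zhou}, treated $\binom{3k}k^{-1}$ and $\binom{4k}{2k}^{-1}$ with products of the $\HH_k^{(r)}$, and $\binom{3k}k^{-1}$ with a single factor $\HH_{3k}-\HH_k$ or $\HH_{3k}-\HH_{2k}$. None of these results covers $\HH_{3k}^{(2)}$.

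In Section~\ref{sec:cmzv} we place Zhou's three families in a single one. For a rational number $a\in(0,1)$ with denominator $q$, and real $k\geq0$, put
\[
b_k:=\frac{\Gamma(k+a)\Gamma(k+1-a)}{\Gamma(a)\Gamma(1-a)\Gamma(2k+1)},\qquad b_k^{(n)}:=\frac{\D^n b_k}{\D k^n}.
\]
For $a=\frac12,\frac13,\frac14$, the multiplication formula gives $b_k=\binom{2k}k/16^k$, $\binom{3k}k/27^k$, $\binom{4k}{2k}/64^k$, respectively.

\begin{Theorem}[CMZVs at all rational angles]\label{thm:cmzv}
Let $\theta\in(0,\pi/2)$, and suppose that $\ee^{2\ii\theta}$ has finite order $M$. For $n,s,J,J'\in\Z_{\geq0}$ and $r_j,r'_j\in\Z_{>0}$, set
\[
h_k:=\frac1{k^s}\prod_{j=1}^J\HH_k^{(r_j)}\prod_{j=1}^{J'}\HH_{2k}^{(r_j')},\qquad w:=n+s+\sum_jr_j+\sum_jr_j',
\]
where $h_0:=1$ if $s=J=J'=0$, and $h_0:=0$ otherwise. Define
\[
V:=\begin{cases}\Span_\Q\Bigl\{\dfrac{\cos((1-2a)(\theta+j\pi))}{\cos\theta}\Bigm| j\in\Z\Bigr\},&s=0,\\[2mm] \Q(\cos2\pi a),&s>0.\end{cases}
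\]
\begin{enumerate}
\item[$(a)$] We have
\begin{equation}\label{eq:main}
\sum_{k=0}^\infty b_k^{(n)}(2\sin\theta)^{2k}h_k\in V\fZ_w(N),\qquad
N=\begin{cases}qM,&J'=0,\\ \lcm(2,q)M,&J'>0.\end{cases}
\end{equation}
\item[$(b)$] If $a=\frac13$, $J'=0$, and $M$ is twice a power of $3$, then \eqref{eq:main} holds with $N=3M/2$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem:table}
For $s=0$, the seven arguments of \cite{Zhou} correspond to the rows below, where $V_9:=\Q\cos\frac{2\pi}9+\Q\cos\frac{4\pi}9$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
b_k(2\sin\theta)^{2k}&\theta&V&N\ (J'=0)&N\ (J'>0)\\\hline
\binom{2k}k/8^k&\pi/4&\Q\sqrt2&8&8\\
\binom{2k}k/16^k&\pi/6&\Q\sqrt3&12&12\\
\binom{3k}k(2/27)^k&\pi/4&\Q+\Q\sqrt3&12&24\\
\binom{3k}k/9^k&\pi/3&V_9&9&18\\
\binom{3k}k/27^k&\pi/6&V_9&\mathbf 9&36\\
\binom{4k}{2k}/32^k&\pi/4&\sum_\pm\Q\sqrt{1\pm1/\sqrt2}&16&16\\
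\binom{4k}{2k}(3/64)^k&\pi/3&\Q+\Q\sqrt3&\mathbf{12}&12
\end{array}
\]
For $a=\frac13$ we have $b_k^{(1)}=b_k(3\HH_{3k}-2\HH_{2k}-\HH_k-3\log3)$. Thus the theorem contains the CMZV statements of \cite[Theorems~1.1 and~1.3(b),(c)]{Zhou}, with the same coefficient spaces. In the last row, Zhou's level is $24$. In the fifth row it is $18$, which he lowered to $9$ by computer for $h_k=\HH_k$ and $h_k=\HH_k^{(2)}$. We show in Section~\ref{sec:limits} that the two levels in bold are optimal.
\end{Remark}

One would like to admit $\HH_{3k}^{(r)}$ next to $\binom{3k}k$, and $\HH_{4k}^{(r)}$ next to $\binom{4k}{2k}$, without restriction. Such an extension of Theorem~\ref{thm:cmzv} would contradict a standard conjecture.

\begin{Proposition}[a non-cyclotomic series]\label{prop:no}
Assume Grothendieck's period conjecture for mixed Tate motives over number fields. Then $\sum_{k\geq1}\binom{4k}{2k}\HH_{4k}^{(2)}/32^k$ is transcendental over the field generated by the CMZVs of all weights and levels.
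\end{Proposition}

The next two theorems show that these restrictions disappear when CMZVs are replaced by MPLs. The first has an elementary proof, given in Section~\ref{sec:binom}.

\begin{Theorem}[MPLs for all binomial coefficients]\label{thm:binom}
Let $m_1,m_2\in\Z_{>0}$, $m_3:=m_1+m_2$, and $\rho:=m_1^{m_1}m_2^{m_2}/m_3^{m_3}$. Let $\eta\in\{1,-1\}$, and let $s\geq s_\eta:=(1-\eta)/2$ be an integer. Let $h_k$ be a product of harmonic numbers $\HH_{m_1k}^{(r)}$, $\HH_{m_2k}^{(r)}$, $\HH_{m_3k}^{(r)}$, with varying orders $r$ that add up to $w-s$. Let $x\in\Qb$ satisfy $|x|<\rho$ if $\eta=1$, and $|x|<1$ if $\eta=-1$. Then
\begin{equation}\label{eq:binom}
\sum_{k=1}^\infty\binom{m_3k}{m_1k}^{\eta}\frac{x^kh_k}{k^s}\in\begin{cases}\fL_w,&s>s_\eta,\\ \Qb\,\fL_w,&s=s_\eta.\end{cases}
\end{equation}
The reduction to MPLs is effective.
\end{Theorem}

In Section~\ref{sec:hyp} we reach the whole disc of convergence and pass to algebraic hypergeometric series. Here $(a)_k:=\Gamma(a+k)/\Gamma(a)$.

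\begin{Theorem}[MPLs for algebraic hypergeometric series]\label{thm:hyp}
Let $\alpha_1,\dots,\alpha_d,\beta_1,\dots,\beta_d\in\Q\cap(0,1]$, with $\beta_d=1$ and $\alpha_i\neq\beta_j$ for all $i,j$. Put
\[
c_k:=\frac{(\alpha_1)_k\cdots(\alpha_d)_k}{(\beta_1)_k\cdots(\beta_d)_k},\qquad A:=\{\alpha_1,\dots,\alpha_d,\beta_1,\dots,\beta_d\},
\]
and suppose that $\sum_{k\geq0}c_kt^k$ is an algebraic function. Let $\eta\in\{1,-1\}$, and let $s\geq s_\eta$ be an integer. Let $h_k$ be a product of sums $\sum_{j=0}^{k-1}(j+a)^{-r}$, with varying $a\in A$ and varying $r\in\Z_{>0}$, the orders $r$ adding up to $w-s$. Then
\begin{equation}\label{eq:hyp}
\sum_{k=1}^\infty c_k^{\eta}\,\frac{x^kh_k}{k^s}\in\Qb\,\fL_w\qquad\text{for all }x\in\Qb\text{ with }|x|<1.
\end{equation}
\end{Theorem}

\begin{Remark}
The sequence $c_k=\binom{m_3k}{m_1k}\rho^k$ has an algebraic generating function, by Lagrange inversion. Its set $A$ consists of all fractions $j/m_1$, $j/m_2$, $j/m_3$ in $(0,1]$. Hence the series \eqref{eq:binom} lies in $\Qb\,\fL_w$ at every algebraic point of its disc of convergence $|x|<\rho^\eta$. Moreover, $h_k$ may contain $\HH^{(r)}_{mk}$ for any divisor $m$ of $m_1$, $m_2$ or $m_3$. Another example is Chebyshev's ratio $\frac{(30k)!\,k!}{(15k)!\,(10k)!\,(6k)!}$, whose generating function is algebraic \cite{RV}. It and its reciprocal may be combined with any product of $\HH_k^{(r)},\HH_{2k}^{(r)},\HH_{3k}^{(r)},\HH_{5k}^{(r)}$.
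\end{Remark}

\begin{Remark}
Reductions of hypergeometric sums to MPLs usually rest on a rationalizing substitution, as in \cite{KWY,BO}. The curves behind Theorem~\ref{thm:hyp} have positive genus in general. On such curves, even iterated integrals of logarithmic forms are not expected to be MPLs \cite{BD}. We prove directly that \eqref{eq:hyp} is a mixed Tate period, and then apply the recent universality theorem of Kupers--Rudenko--Sierra \cite{KRS}. This last step does not display the arguments of the MPLs. Theorems~\ref{thm:cmzv} and~\ref{thm:binom} do not depend on \cite{KRS}.
\end{Remark}

\section{CMZV characterizations of series involving $\binom{2k}k$, $\binom{3k}k$ and $\binom{4k}{2k}$}\label{sec:cmzv}

\subsection{Iterated integrals modulo $2\pi\ii$}
Let $\Sigma\subset\Qb$ be finite. A \emph{word} is a finite sequence of forms $\D u/(u-\sigma)$ with $\sigma\in\Sigma$, and its weight is its length. A \emph{base point} is a point $\sigma\in\Sigma\cup\{\infty\}$ together with a tangent vector that is a root of unity in the coordinate $u-\sigma$, or $1/u$ if $\sigma=\infty$. For a path $\gamma$ in $\mathbb C\smallsetminus\Sigma$ between base points, $\int_\gamma\mathbf w$ denotes the regularized iterated integral of the word $\mathbf w$ (see \cite{DG} or \cite[Section~2]{Au}). It is homotopy invariant, obeys the shuffle and path composition formulas, and equals the ordinary integral when the latter converges.

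Give $2\pi\ii$ weight $1$. Let $\fG_w(\Sigma)$ be the $\Q$-span of the products of $2\pi\ii$ and such integrals, of total weight $w$. Then $\fG_w(\Sigma)\subset\fL_w$: cut each path at an algebraic point, move each piece by a M\"obius map so that it runs from $0$ to $1$, and remove the divergence at $0$ by shuffling.

\begin{Lemma}\label{lem:path}\leavevmode
\begin{enumerate}
\item[$(a)$] Suppose that $\gamma$ and $\gamma'$ have the same initial point and the same terminal point in $\Sigma\cup\{\infty\}$, possibly with different tangent vectors. If $\mathbf w$ has weight $w+1$, then
\[
\int_\gamma\mathbf w-\int_{\gamma'}\mathbf w\in2\pi\ii\,\fG_w(\Sigma).
\]
\item[$(b)$] If $N\geq3$, then $\fG_w(\{0\}\cup\mu_N)=\fZ_w(N)$.
\end{enumerate}
\end{Lemma}

Both facts are known (see \cite{DG,Au}); we recall the short arguments.

\begin{proof}
Call a rotation between two tangent vectors at the same point a \emph{turn}. Its angle lies in $\pi\Q$, so a word of weight $\ell$ integrates along it to an element of $\Q(2\pi\ii)^\ell$. The series $\sum_{\mathbf w}(\int_\gamma\mathbf w)\mathbf w$ has coefficients in the graded ring $\bigoplus_w\fG_w(\Sigma)$ and is multiplicative in $\gamma$. Modulo $2\pi\ii$, it equals $1$ on turns, and hence on conjugates of full turns. These conjugates generate the fundamental group, which proves~(a).

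In (b), every path is composed of turns, radial segments $[0,\zeta]$ and $[\zeta,\infty]$ with $\zeta\in\mu_N$, and their inverses. The maps $u\mapsto u/\zeta$ and $u\mapsto\zeta/u$ carry these segments to $[0,1]$ and act on the forms by integer matrices. By shuffling, regularized integrals over $[0,1]$ are rational combinations of CMZVs of level $N$. Finally, $\fZ_i(N)\fZ_j(N)\subset\fZ_{i+j}(N)$, and $\Li_1(\ee^{2\pi\ii/N})-\Li_1(\ee^{-2\pi\ii/N})=(1-2/N)\pi\ii$.
\end{proof}

\subsection{CMZVs of levels $qM$, $\lcm(2,q)M$, and $3M/2$}
As in \cite[Section~3.2]{Zhou}, we integrate over two rays. Lemma~\ref{lem:path}(a) takes the place of the jump formula for $\Li_r$ used there.

\begin{proof}[Proof of Theorem \ref{thm:cmzv}\,(a)]
Let $S$ be the series in \eqref{eq:main}, and put $\nu:=1-2a\in(-1,1)$. Euler's beta integral gives
\[
b_k=\frac{\sin\pi a}{\pi}\int_{-\infty}^\infty(2\cosh y)^{-2k}\,\frac{\cosh\nu y}{\cosh y}\,\D y .
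\]
Let $L_\pm$ be the line $z=\pm\frac\pi2+\ii y$, oriented upwards. On it, $\sin z=\pm\cosh y$, and the part of $\cos\nu z$ that is even in $y$ is $\sin\pi a\cosh\nu y$. Hence
\[
b_k=\frac1{2\pi\ii}\Bigl(\int_{L_+}-\int_{L_-}\Bigr)(4\sin^2z)^{-k}\,\frac{\cos\nu z}{\sin z}\,\D z .
\]
Put $g(t):=\sum_kh_kt^{2k}$ and $t:=\sin\theta/\sin z$. On $L_\pm$ we have $|t|\leq\sin\theta<1$, and the integrand decays exponentially. So we may differentiate in $k$ and sum:
\begin{equation}\label{eq:rays}
S=\frac1{2\pi\ii}\Bigl(\int_{L_+}-\int_{L_-}\Bigr)\bigl[-\log(4\sin^2z)\bigr]^n\,g(t)\,\frac{\cos\nu z}{\sin z}\,\D z .
\end{equation}

Note that $\HH_k^{(r)}=2^{r-1}\sum_{\ell\leq2k}(1+(-1)^\ell)\ell^{-r}$. Multiplying out, we write $k^sh_k$ as a rational combination of nested sums $\sum_{2k\geq\ell_1>\dots>\ell_m>0}\prod_j(\pm1)^{\ell_j}\ell_j^{-a_j}$ of weight $w-n-s$. It follows that
\[
g(t)=\frac12\Bigl[\frac{\Lambda(t)}{1-t}+\frac{\Lambda(-t)}{1+t}\Bigr]\quad(s=0),\qquad g(t)=\Lambda(t)\quad(s>0).
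\]
Here $\Lambda$ is a rational combination of convergent iterated integrals from $0$ to $t$, of weight $w-n$, in the forms $\D\log t$ and $\D\log(1\pm t)$. If $J'=0$, we use nested sums up to $k$ instead. Then $\Lambda$ is even and involves only $\D\log t^2$ and $\D\log(1-t^2)$. Thus $\Lambda(\pm t)$ is integrated in \eqref{eq:rays} against
\[
\omega_\pm:=\frac{\cos\nu z\,\D z}{\sin z\mp\sin\theta}\quad(s=0),\qquad\omega_0:=\frac{\cos\nu z\,\D z}{\sin z}\quad(s>0).
\]
When $J'=0$, the forms $\omega_\pm$ occur only through $\omega_++\omega_-$.

Let $Q:=N/M$ and $u:=\ee^{2\ii z/Q}$. Since $aQ\in\Z$, the shift $z\mapsto z+Q\pi$ multiplies both $\cos\nu z$ and $\sin z$ by $(-1)^Q$. So $\sin^2z$, $t^2$, $\omega_0$ and $\omega_++\omega_-$ are rational in $u$. If $J'>0$, then $Q$ is even, and $t$ and $\omega_\pm$ are rational in $u$ too.

Apart from $u=0,\infty$, all the forms in use have their poles at points $z\in\pi\Z\cup(\pm\theta+\pi\Z)$, where $u\in\mu_N$. The logarithmic differentials are therefore integral combinations of $\D u/(u-\sigma)$ with $\sigma\in\{0\}\cup\mu_N$. The forms $\omega_0$ and $\omega_\pm$ (or $\omega_++\omega_-$) are regular at $u=0,\infty$ because $|\nu|<1$, and their poles are simple. The residue of $\omega_0$ at $z=j\pi$ is $\cos2\pi aj$. The residues of $\omega_\pm$ are values of $\cos\nu z/\cos z$ at $z\in\pm\theta+\pi\Z$. In each case they lie in $V$.

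The line $L_\pm$, reversed, maps onto the ray $\gamma_\pm$ from $0$ to $\infty$ with $\arg u=\pm\pi/Q$. We give these rays unit tangent vectors. Along either ray, $t\to0$ as $u\to0$, so $\Lambda(t)$ and $\Lambda(-t)$ are the iterated integrals from $u=0$ of the pulled-back forms. Likewise,
\[
\log(4\sin^2z)=2\log|1-u^Q|-Q\log|u|
\]
is the regularized integral of $\D\log\sin^2z$ from $u=0$. By shuffling, we obtain one $V$-linear combination $\mathbf w$ of words of weight $w+1$, the same for both rays, such that
\[
S=\frac1{2\pi\ii}\Bigl(\int_{\gamma_-}\mathbf w-\int_{\gamma_+}\mathbf w\Bigr).
\]
The open rays meet no pole of the forms in $\mathbf w$, so we can deform them to avoid $\mu_N$. Lemma~\ref{lem:path} now gives \eqref{eq:main}.
\end{proof}

For part (b) we quote two results. Let $N$ be a power of $3$, and $\mathcal O:=\Z[\mu_N,1/3]$. If $\Sigma\subset\mathcal O$ and all differences of distinct elements of $\Sigma$ are units of $\mathcal O$, then $\fG_w(\Sigma)$ consists of effective periods of weight $w$ of mixed Tate motives over $\mathcal O$ \cite[Sections~1 and~4]{DG}. By a theorem of Hirose \cite{Hir}, all such periods lie in $\fZ_w(N)$.

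\begin{proof}[Proof of Theorem \ref{thm:cmzv}\,(b)]
Put $N:=3M/2$, $x:=\frac4{27}\sin^2\theta$ and $R(u):=x(1+u)^3/u$. Let $\gamma$ be the loop
\[
u=\frac{\ee^{\ii\phi}}{2c},\qquad c:=\cos\frac\phi3,\qquad-\pi\leq\phi\leq\pi .
\]
On it, $1+u=\ee^{\ii\phi/3}(4c^2-1)/(2c)$. So its tangent directions at $u=-1$ are roots of unity, and $R=x(4c^2-1)^3/(4c^2)\in[0,\sin^2\theta]$. Cauchy's beta integral gives $b_k(2\sin\theta)^{2k}=\frac1{2\pi\ii}\int_\gamma R^k\,\D u/u$ for real $k\geq0$. Hence
\[
S=\frac1{2\pi\ii}\int_\gamma\Bigl[\log\frac{(1+u)^3}{27u}\Bigr]^n\Lambda(R)\,\omega,\qquad
\omega:=\begin{cases}\D u/(u-x(1+u)^3),&s=0,\\ \D u/u,&s>0.\end{cases}
\]
Here $\Lambda(R)$ is a rational combination of iterated integrals from $u=-1$, of weight $w-n$, in $\D\log R$ and $\D\log(1-R)$. The logarithm in brackets is the regularized integral of $\D\log R$, plus a constant in $\Q\pi\ii+\Q\log3\subset\fZ_1(N)$.

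With $\theta_j:=\theta+j\pi$, the three solutions of $R=1$ are given by
\[
1+u_j=\frac{3\sin(\theta_j/3)}{\sin\theta_j}=\frac3{1+2\cos(2\theta_j/3)}\in\Q(\mu_{2N})=\Q(\mu_N),\qquad j=0,1,2.
\]
For $s=0$, the residue of $\omega$ at $u_j$ is $1/(1-4\sin^2(\theta_j/3))=\cos(\theta_j/3)/\cos\theta_j\in V$. Let $\Sigma:=\{0,-1,u_0,u_1,u_2\}$. Comparing $\gamma$ with a constant path by Lemma~\ref{lem:path}(a), we get $S\in\sum_iV\fZ_i(N)\fG_{w-i}(\Sigma)$.

The numbers $4\sin^2\theta=|1-\ee^{2\ii\theta}|^2$ and $4\cos^2\theta=|1+\ee^{2\ii\theta}|^2$ are units of $\mathcal O$. Indeed, the order of $\ee^{2\ii\theta}$ is not a prime power, and that of $-\ee^{2\ii\theta}$ is a power of $3$. The monic polynomial $(1+u)^3-u/x\in\mathcal O[u]$ takes the unit values $1$ and $1/x$ at $u=0$ and $u=-1$. Its discriminant $4\cos^2\theta/x^3$ is also a unit. So all differences in $\Sigma$ are units, and $\fG_i(\Sigma)\subset\fZ_i(N)$ for every $i$.
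\end{proof}

\subsection{Limits of the cyclotomic description}\label{sec:limits}
We first justify the last sentence of Remark~\ref{rem:table}. By \cite[Remark~1.10 and Section~3.3]{Zhou},
\begin{align*}
\sum_{k\geq1}\binom{4k}{2k}\frac{3^k\HH_k}{64^k}&=\log\kappa_1+\sqrt3\log\kappa_1',&\kappa_1&=\frac{2+\sqrt3}3,\\
\sum_{k\geq1}\binom{3k}k\frac{\HH_k}{27^k}&=-\cos\frac{2\pi}9\log\kappa_2+\cos\frac{4\pi}9\log\kappa_2',&\kappa_2&=3\Bigl(2\sin\frac\pi9\Bigr)^6\Bigl(2\sin\frac{2\pi}9\Bigr)^4,
\end{align*}
where $\kappa_1',\kappa_2'$ are algebraic. Suppose that the $j$-th series lies in $\Qb\,\fZ_1(N)$. By Baker's theorem \cite[Theorem~2.1]{Bak}, logarithms of algebraic numbers that are independent over $\Q$ are independent over $\Qb$. So $\log\kappa_j\in\fZ_1(N)$, and a positive power of $\kappa_j$ lies in $\Q(\mu_N)$.

Both $\kappa_j$ are totally positive and irrational; the norm of $\kappa_2$ from $\Q(\cos\frac{2\pi}9)$ is $3^8$, which is not a cube. Their positive powers therefore generate $\Q(\sqrt3)$ and $\Q(\cos\frac{2\pi}9)$. This forces $12\mid N$ and $9\mid N$, respectively.

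For a number field $K\subset\mathbb C$, let $\mathcal H(K)$ be the graded $\Q$-algebra of effective motivic periods of mixed Tate motives over $K$, formed with the canonical fibre functor. Its quotient $\mathcal A(K)$ by the motivic $2\pi\ii$ is the Hopf algebra of framed mixed Tate motives. This Hopf algebra coacts on $\mathcal H(K)$, and $\mathcal A_1(K)=K^\times\otimes\Q$; see \cite{DG,Bro} and \cite[Section~1]{Hir}. The period conjecture says that the period map $\mathcal H(K)\otimes\Qb\to\mathbb C$ is injective.

\begin{proof}[Proof of Proposition \ref{prop:no}]
We start from the classical expansion
\[
\frac{\cos(\nu\arcsin z)}{\sqrt{1-z^2}}=\sum_{k\geq0}\frac{z^{2k}}{(2k)!}\prod_{j=1}^k\bigl((2j-1)^2-\nu^2\bigr).
\]
Take the coefficient of $\nu^2$, keep the terms with even $k$, and set $z=2^{-1/4}$. With $\xi_1:=\sqrt{1-z^2}+\ii z$ and $\xi_2:=\sqrt{1+z^2}+z$, we obtain
\begin{equation}\label{eq:no}
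\sum_{k\geq1}\binom{4k}{2k}\frac{\HH_{4k}^{(2)}-\frac14\HH_{2k}^{(2)}}{32^k}=-\frac{\log^2\xi_1}{4\sqrt{1-z^2}}-\frac{\log^2\xi_2}{4\sqrt{1+z^2}}.
\end{equation}
By Theorem~\ref{thm:cmzv}, it suffices to treat the right-hand side.

The maximal abelian extension $\Q^{\rm ab}$ contains $\ii$, $z^2$ and $\sqrt{1\pm z^2}$, but not $z$. So some automorphism over $\Q^{\rm ab}$ inverts both $\xi_1$ and $\xi_2$. Thus $\xi_1^m\xi_2^n\in\Q^{\rm ab}$ implies $\xi_1^{2m}\xi_2^{2n}=1$. Since $|\xi_1|=1<\xi_2$, it implies $n=0$.

Fix $N$ and put $K:=\Q(\mu_N,\xi_1,\xi_2)$. There is then a homomorphism $K^\times\to\Q$ that kills $\Q(\mu_N)^\times$ and $\xi_1$, but not $\xi_2$. Composed with the weight-one part of the coaction, it gives a derivation of the integral domain $\mathcal H(K)\otimes\Qb$. This derivation kills all motivic CMZVs of level $N$. It sends the motivic version of the right-hand side of \eqref{eq:no} to a nonzero multiple of the motivic $\log\xi_2$. That element is therefore transcendental over the motivic CMZVs of level $N$. The period conjecture transfers this to complex numbers, and $N$ was arbitrary.
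\end{proof}

\section{MPL characterizations of series involving arbitrary binomial coefficients}\label{sec:binom}

\subsection{Recursions for double series}
We separate the two lower indices of the binomial coefficient. Related double sums were reduced to MPLs by Moch--Uwer--Weinzierl \cite{MUW}; we need a version that controls weights and singularities.

For a sequence $f\colon\Z_{\geq0}\to\Q$, define three sequences that vanish at $0$ by
\[
(\mathsf Af)(n):=\frac{f(n)}n,\qquad(\mathsf B_{1}f)(n):=\sum_{0<\ell\leq n}\frac{f(\ell)}\ell,\qquad(\mathsf B_{-1}f)(n):=\sum_{0<\ell<n}\frac{f(\ell)}\ell .
\]
A sequence has \emph{type} $\eta$ and \emph{weight} $|f|$ if it arises from the constant sequence $1$ by applying $|f|$ operators from $\{\mathsf A,\mathsf B_\eta\}$.

Since $\mathsf B_1=\mathsf B_{-1}+\mathsf A$, the two types span the same space of functions on $\Z_{>0}$ in each weight. This space is spanned by the sums $n^{-a_0}\sum_{n>\ell_1>\dots>\ell_m>0}\prod_j\ell_j^{-a_j}$ of that weight, where $a_0\geq0$ and $a_1,\dots,a_m>0$. So these spaces form a graded algebra, which contains $1/n$ and every $\HH_n^{(r)}$.

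Let $f_1,f_2$ have type $\eta$, and let $f_3$ have type $-\eta$. Writing $n=i+j$, put
\[
T(f_1,f_2,f_3):=\begin{cases}
\displaystyle\sum_{i,j\geq0,\ n>0}\frac{(n-1)!}{i!\,j!}f_1(i)f_2(j)f_3(n)u^iv^j,&\eta=1,\\[4mm]
\displaystyle\sum_{i,j>0}\frac{(i-1)!\,(j-1)!}{n!}f_1(i)f_2(j)f_3(n)u^iv^j,&\eta=-1.\end{cases}
\]
These series converge on the domain $U$ given by $|u|+|v|<1$ if $\eta=1$, and by $|u|,|v|<1$ if $\eta=-1$. We call the functions
\[
u,\quad v,\quad1-u,\quad1-v,\quad u+v,\quad1-u^\eta-v^\eta
\]
\emph{letters}. Set $\fP_0:=\Q$. For $w>0$, let $\fP_w$ consist of the holomorphic functions $P$ on $U$ with $P(0,0)=0$ and $\D P=\sum_\lambda P_\lambda\,\D\log\lambda$, where $\lambda$ runs over the letters and $P_\lambda\in\fP_{w-1}$.

\begin{Lemma}\label{lem:double}
We have $T(f_1,f_2,f_3)\in\fP_w$, where $w=|f_1|+|f_2|+|f_3|+s_\eta+1$.
\end{Lemma}

\begin{proof}
We use induction on $w$. Write $T=T(f_1,f_2,f_3)$ and
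\begin{gather*}
\vartheta_1:=u\partial_u,\quad\vartheta_2:=v\partial_v,\quad\vartheta_3:=-\vartheta_1-\vartheta_2,\qquad(x_1,x_2,x_3):=(u^\eta,v^\eta,-1),\\
\Phi:=\begin{cases}
\displaystyle\sum_{i,j\geq0}\frac{n!}{i!\,j!}f_1(i)f_2(j)f_3(n+1)u^iv^j,&\eta=1,\\[4mm]
\displaystyle\sum_{i,j>0}\frac{(i-1)!\,(j-1)!}{(n-1)!}f_1(i)f_2(j)f_3(n-1)u^iv^j,&\eta=-1.\end{cases}
\end{gather*}
Each $f_e$ is $1$, $\mathsf Af_e'$ or $\mathsf Bf_e'$, where $\mathsf B$ is the operator of its type. Let $I\subset\{1,2,3\}$ be the set of $e$ for which the first or third case holds. Put $T_e:=\vartheta_eT-x_e\Phi$ for $e\in I$, and $T_e:=\vartheta_eT$ otherwise.

Let $T_e'$ denote $T$ with $f_e$ replaced by $f_e'$, and let $E:=\sum_{j>0}f_2(j)f_3(j)v^j/j$. Comparing coefficients gives the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&f_e=\mathsf Af_e'&f_e=\mathsf Bf_e'&f_e=1\\\hline
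T_1\ (\eta=1)&T_1'-f_1'(0)E&T_1'-f_1'(0)E&0\\
T_3\ (\eta=1)&-T_3'&T_3'&f_1(0)f_2(0)\\
T_1\ (\eta=-1)&T_1'&-T_1'&-E\\
T_3\ (\eta=-1)&-T_3'&-T_3'&0
\end{array}
\]
The values of $T_2$ follow by symmetry. The function $E$ is a rational combination of MPLs $\Li_{a_1,\dots,a_m}(v,1,\dots,1)$, so it lies in $\fP_{|f_2|+|f_3|+1}$. Every sequence of positive weight vanishes at~$0$. Together with the induction hypothesis, this shows that every entry of the table lies in $\fP_{w-1}$. When $f_1=f_2=f_3=1$, no induction hypothesis is needed.

Put $x_I:=\sum_{e\in I}x_e$. From $\vartheta_1+\vartheta_2+\vartheta_3=0$ we get $x_I\Phi=-(T_1+T_2+T_3)$. Therefore
\begin{equation}\label{eq:rec}
\D T=T_1\,\D\log u+T_2\,\D\log v-\eta(T_1+T_2+T_3)\,\D\log x_I,
\end{equation}
where the last term is omitted if $I=\varnothing$. For $I\neq\varnothing$, the function $x_I$ is, up to sign, a product of letters and their inverses. Thus $T\in\fP_w$.
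\end{proof}

\subsection{Integral representations of diagonals}
\begin{proof}[Proof of Theorem \ref{thm:binom}]
We may assume $x\neq0$. Substitute $u=y\tau^{m_2}$ and $v=y\tau^{-m_1}$, where $y^{m_3}=x$. Taking the constant term in $\tau$ and averaging over $y$ selects the terms with $(i,j)=(m_1k,m_2k)$, and turns $u^iv^j$ into $x^k$.

The minimum of $|u|+|v|$ over $\tau$ is $(|x|/\rho)^{1/m_3}$, while $|u|=|v|=|x|^{1/m_3}$ for $|\tau|=1$. For either $\eta$, we can thus choose a rational $\tau_0>0$ such that the circle $|\tau|=\tau_0$ maps into $U$ and no letter vanishes on it.

If $s>s_\eta$, Lemma~\ref{lem:double} shows that the series \eqref{eq:binom} is a rational combination of integrals
\begin{equation}\label{eq:diag}
\frac1{2\pi\ii}\oint_{|\tau|=\tau_0}P(u,v)\,\omega,\qquad P\in\fP_w,
\end{equation}
with $\omega=\D\tau/\tau$.

If $s=s_\eta$, we apply $\vartheta_1+\vartheta_2$ to the functions in $\fP_{w+1}$ that serve for $s+1$. This gives integrals \eqref{eq:diag} in which $\omega$ is $\D\tau/\tau$ times one of
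\[
1,\qquad\frac1{1-u},\qquad\frac1{1-v},\qquad\frac1{1-u^\eta-v^\eta}.
\]
These factors are bounded at $\tau=0,\infty$. Their poles are simple, since a multiple zero of $1-u^\eta-v^\eta$ would force $(u^\eta,v^\eta)=(m_1/m_3,m_2/m_3)$ and $x=\rho^\eta$. So $\omega$ is a $\Qb$-linear combination of forms $\D\tau/(\tau-\sigma)$.

It remains to show that \eqref{eq:diag} lies in $\fL_w$ when $\omega=\D\tau/(\tau-\sigma)$. Let $(u_0,v_0)$ be the image of $\tau_0$. On the complex line through $(0,0)$ and $(u_0,v_0)$, the letters are nonzero rational functions with algebraic coefficients. Integrating repeatedly from the origin within this line, we see that every member of $\fP_i$ takes a value in $\fL_i$ at $(u_0,v_0)$.

Now integrate repeatedly along the circle. This writes $P$ as a sum of constants in $\fL_i$ times integrals from $\tau_0$ to $\tau$ of words of weight $w-i$. Here $\Sigma$ consists of $0$, $\tau_0$ and the zeros of the letters in the $\tau$-plane. The integration against $\omega$ produces words of weight $w-i+1$, integrated over a loop. By Lemma~\ref{lem:path}(a), these integrals lie in $2\pi\ii\,\fL_{w-i}$. This proves \eqref{eq:binom}.

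The reduction is effective, because the recursion \eqref{eq:rec} is explicit, and so is the decomposition of the circle into conjugates of turns.
\end{proof}

\section{MPL characterizations of series involving algebraic hypergeometric terms}\label{sec:hyp}

Throughout this section we keep the hypotheses of Theorem~\ref{thm:hyp}, with $x\neq0$.

\subsection{Integral representations of $c_k^{\pm1}$}
\begin{Lemma}\label{lem:phi}
For each $\eta$ there is a function $\varphi$, algebraic over $\Qb(t)$, such that for $k\in\Z_{>0}$ and $t_0>1$,
\[
c_k=\frac1{2\pi\ii}\oint_{|t|=t_0}t^k\varphi(t)\frac{\D t}t\quad(\eta=1),\qquad\frac1{kc_k}=\int_0^1t^k\varphi(t)\frac{\D t}t\quad(\eta=-1).
\]
It has the following properties.
\begin{enumerate}
\item[(i)] Its branches span an irreducible local system on $\mathbb P^1\smallsetminus\{0,1,\infty\}$. They are bounded near $0$ and $\infty$, and are $o(|1-t|^{-1})$ near $1$.
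\item[(ii)] Let $a\in A$. Let $\overline C\to\mathbb P^1$ be a Galois cover of smooth projective curves on which $t^{-a}\varphi$ is single-valued. Then the representation of its Galois group on the span of the branches of $t^{-a}\varphi$ does not occur in $H^1(\overline C,\mathbb C)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\vartheta:=t\,\D/\D t$. The series $\sum c_kt^k$ is killed by
\[
\prod_j(\vartheta+\beta_j-1)-t\prod_j(\vartheta+\alpha_j).
\]
We use these facts about such operators \cite[Sections~2--4]{BH}. The monodromy is irreducible if no $\alpha_i-\beta_j$ is an integer. The local monodromy at $1$ is a pseudo-reflection, and the exponents there are $0,\dots,d-2$ and $\sum_j(\beta_j-\alpha_j)-1$. In the irreducible case, the monodromy is finite if and only if the sets $\{\ee^{2\pi\ii\alpha_j}\}$ and $\{\ee^{2\pi\ii\beta_j}\}$ interlace on the unit circle after every Galois conjugation.

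Our operator is irreducible and has a nonzero algebraic solution, so its monodromy is finite. After reordering, we thus have
\[
0<\alpha_1<\beta_1<\dots<\alpha_d<\beta_d=1,\qquad\delta:=1-\sum_j(\beta_j-\alpha_j)\in(0,1).
\]

For $\eta=1$, take $\varphi(t):=\sum_kc_kt^{-k}$. The local solutions behave like $t^{\alpha_j}$ at $0$ and like $t^{\beta_j-1}$ at $\infty$. The non-integral exponent at $1$ is $-\delta$.

For $\eta=-1$, consider the operator $\vartheta\prod_{j<d}(\vartheta-\beta_j)-t\prod_j(\vartheta+1-\alpha_j)$. Its parameters are $-\alpha_j,-\beta_j$ modulo $\Z$, so its monodromy is also finite and irreducible. Its local solutions behave like $1$ and $t^{\beta_j}$ ($j<d$) at $0$, and like $t^{\alpha_j-1}$ at $\infty$. At $1$ it has a solution $\varphi_1=(1-t)^{\delta-1}(1+O(1-t))$ with rational expansion coefficients. So $\varphi_1$ is algebraic over $\Q(t)$.

Let $m(k):=\int_0^1t^{k-1}\varphi_1\,\D t$ for real $k>0$. Up to a nonzero constant, this is an integral over a loop from $0$ around $1$. Integration by parts on that loop gives
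\[
m(k+1)\prod_j(k+\alpha_j)=m(k)\,k\prod_{j<d}(k+\beta_j).
\]
Thus $kc_km(k)$ has period $1$. As $k\to\infty$, we have $m(k)\sim\Gamma(\delta)k^{-\delta}$, and $kc_k$ is asymptotic to a nonzero multiple of $k^\delta$. So $kc_km(k)$ is a nonzero constant. Letting $k\to0^+$, we identify this constant with the algebraic number $\varphi_1(0)$. We take $\varphi:=\varphi_1/\varphi_1(0)$.

Property (i) is now clear in both cases. For (ii), we use an Euler characteristic count familiar from the theory of rigid local systems \cite{Katz}. Let $\mathbb W$ be the local system spanned by the branches of $t^{-a}\varphi$, and let $\iota$ be the inclusion of $\mathbb P^1\smallsetminus\{0,1,\infty\}$ in $\mathbb P^1$. The local invariants of $\mathbb W$ at $1$ have dimension $d-1$. Since $a\in A$, exactly one of its $2d$ exponents at $0$ and $\infty$ is an integer. Hence
\[
\chi(\mathbb P^1,\iota_*\mathbb W)=-d+(d-1)+1=0.
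\]
The groups $H^0$ and $H^2$ vanish, because $\mathbb W$ is irreducible and nontrivial. So $H^1(\mathbb P^1,\iota_*\mathbb W)=0$. The dimension of this space is the multiplicity of the representation in question in the self-dual representation $H^1(\overline C,\mathbb C)$.
\end{proof}

Let $N$ be a common denominator of $A$, and put $n:=w-s_\eta$. Multiplying out, we write $h_k$ as a rational combination of nested sums
\[
Z(k)=\sum_{\substack{Nk\geq\ell_1>\dots>\ell_m>0\\ \ell_j\equiv Na_j\ (\mathrm{mod}\ N)}}\frac1{\ell_1^{r_1}\cdots\ell_m^{r_m}},\qquad a_j\in A,
\]
of weight $w-s$. Let $\Lambda(u)$ be the same sum without the upper bound and with numerator $u^{\ell_1}$. Then $\sum_{k>0}Z(k)u^{Nk}$ equals $u^{N(1-a_1)}\Lambda(u)/(1-u^N)$ if $m>0$, and $u^N/(1-u^N)$ if $m=0$. If $s>s_\eta$, then $\sum_{k>0}Z(k)u^{Nk}/k^{s-s_\eta}$ is a rational combination of series $\Lambda$ of weight $n$ with $a_1=1$.

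The operator $u\,\D/\D u$ lowers $r_1$ by one if $r_1>1$. If $r_1=1$, it deletes the first index and multiplies by $u^p/(1-u^N)$, where $0<p\leq N$ and $p\equiv N(a_1-a_2)$ modulo $N$. Here we read $a_2=1$ when $m=1$.

Now set $u^N=xt$. By Lemma~\ref{lem:phi}, the series \eqref{eq:hyp} is a rational combination of numbers $\mathcal I/(2\pi\ii)$ if $\eta=1$, and of numbers $\mathcal I$ if $\eta=-1$, where
\begin{equation}\label{eq:I}
\mathcal I=\int_\gamma\varphi\,R_0(u)\frac{\D u}u\int_0^uR_1(u_1)\frac{\D u_1}{u_1}\cdots\int_0^{u_{n-1}}R_n(u_n)\frac{\D u_n}{u_n}.
\end{equation}
The path $\gamma$ lies over the circle $|t|=t_0<1/|x|$, or over $[0,1]$, respectively. Each $R_j(u)$ is either $1$, in which case we put $p_j:=0$, or $u^{p_j}/(1-u^N)$ with $0\leq p_j\leq N$. We have $R_n(0)=0$.

By construction, $p_0+\dots+p_n\equiv0$ modulo $N$. Every tail $p_{i+1}+\dots+p_n$ is congruent to $Na$ for some $a\in A$; for the empty tail, take $a=1$. Hence
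\begin{equation}\label{eq:partial}
p_0+\dots+p_i\in-NA+N\Z\qquad(0\leq i\leq n).
\end{equation}

\subsection{Mixed Tate motives and their periods}
We work in Voevodsky's triangulated category of motives over a number field $K\subset\mathbb C$, with rational coefficients \cite{Voe}. Call an object \emph{Tate} if it lies in the thick subcategory generated by the $\Q(j)$. This subcategory has a $t$-structure, compatible with realizations, whose heart is the category of mixed Tate motives over $K$ \cite{Lev,DG}.

Kupers, Rudenko and Sierra \cite[Corollary~B]{KRS} proved that the class of every framed mixed Tate motive over a number field is a linear combination of motivic MPLs. We use their theorem in the following form.

\begin{Lemma}\label{lem:krs}
Let $H$ be a mixed Tate motive over $K$ with weights in $[0,2w]$. Then the pairing of a class in $F^wH_{\rm dR}$ with a rational Betti homology class lies in $\Qb\,\fL_w$.
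\end{Lemma}

\begin{proof}
The space $F^wH_{\rm dR}$ is the top graded piece of the canonical fibre functor, tensored with $K$ \cite[Section~2]{DG}. So the pairing is a $K$-linear combination of periods of elements of $\mathcal H_w(K)$. By the quoted theorem, each such element is a rational combination of motivic MPLs of weight $w$, plus the motivic $2\pi\ii$ times an element of $\mathcal H_{w-1}(K)$. Since $\mathcal H_0(K)=\Q$, induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
We realize \eqref{eq:I} as a period of a pair of varieties, and show that the relevant summand of its motive is Tate.

\smallskip\noindent\emph{Step 1: the pair.}
Let $\overline C$ be the smooth projective curve whose function field is generated over $\Qb(t)$ by $u$ and all branches of $\varphi$. It is a Galois cover of the $t$-line, with group $G_0$, say. This group acts on $u$ by a character $\psi$, and on the span of the branches of $\varphi$ by an irreducible representation $W$. Let $C\subset\overline C$ be the complement of the fibres over $t=\infty$ and $t=1/x$. We lift $\gamma$ to $C$. If $\eta=1$, we traverse the circle often enough for the lift to be closed; this multiplies $\mathcal I$ by a positive integer.

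For $(P,v_1,\dots,v_n)\in C\times\mathbb A^n$, put $u_j:=u(P)v_1\cdots v_j$ for $0\leq j\leq n$. Let $X$ be the open set where $u_j^N\neq1$ for all $j$. On $X$, consider the smooth divisors
\[
D_0:=\{t(P)\in\{0,1\}\},\qquad D_j:=\{v_j\in\{0\}\cup\mu_N\}\quad(1\leq j\leq n).
\]
Let $D:=D_1\cup\dots\cup D_n$ if $\eta=1$, and $D:=D_0\cup\dots\cup D_n$ if $\eta=-1$. This divisor has simple normal crossings. The form
\[
\Omega:=\varphi\bigwedge_{j=0}^nR_j(u_j)\frac{\D u_j}{u_j}=\frac{\prod_{j=0}^nR_j(u_j)}{u_n}\,\varphi\,\D u\wedge\D v_1\wedge\dots\wedge\D v_n
\]
is regular on $X$. Indeed, $R_n(0)=0$, and $\varphi\,\D u$ is regular on $C$ by Lemma~\ref{lem:phi}(i). Since $|u|<1$ on $\gamma$, the chain $\Delta:=\gamma\times[0,1]^n$ lies in $X$. Its boundary lies in $D$, and $\mathcal I=\int_\Delta\Omega$.

By Lemma~\ref{lem:phi}(i) again, $\Omega$ is a product of $1$-forms with at most simple poles on the factors of $\overline C\times(\mathbb P^1)^n$, taken with coordinates $(P,u_1,\dots,u_n)$. So it is a logarithmic form on a dense open subset of $X$. This property does not depend on the compactification \cite[Section~3.2]{Del}. Hence $\Omega$ has at most simple poles at infinity on a normal crossing compactification of $(X,D)$. As it has top degree, it defines a class
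\begin{equation}\label{eq:F}
[\Omega]\in F^{n+1}H^{n+1}_{\rm dR}(X,D).
\end{equation}

\smallskip\noindent\emph{Step 2: the projector.}
For $0\leq i\leq n$, put $G_i:=G_0\times\mu_N^i$, regarded as a subgroup of $G_n$. An element $(g,\zeta_1,\dots,\zeta_n)\in G_n$ acts on $X$ by
\[
P\mapsto gP,\qquad v_j\mapsto\zeta_jv_j/\zeta_{j-1},\qquad\text{where }\zeta_0:=\psi(g).
\]
It multiplies $u_j$ by $\zeta_j$ and preserves each $D_j$. The translates of $\Omega$ span an irreducible representation of $G_n$, whose restriction to $G_i$ is
\[
\Pi_i:=(W\otimes\psi^{p_0})\boxtimes\zeta_1^{p_1}\boxtimes\dots\boxtimes\zeta_i^{p_i}.
\]
Let $e_i\in\Q[G_i]$ be the sum of the central idempotents of the distinct Galois conjugates of $\Pi_i$, and put $e:=e_n$. Then $e\Omega=\Omega$ and $ee_i=e$. Choose a number field $K$ over which all our varieties, components, marked points, actions and forms are defined.

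\smallskip\noindent\emph{Step 3: the motive $eM(X,D)$ is Tate.}
The relative motive $M(X,D)$ is given by the $G_n$-equivariant complex of the intersections $D_I:=\bigcap_{j\in I}D_j$, with $D_\varnothing=X$. Stratify each $D_I$ by recording which $v_j$ vanish, and whether $t(P)$ is $0$, $1$, or neither. The strata are smooth and $G_n$-stable, and Gysin triangles are functorial for automorphisms. So it suffices to show that $eM(Y)$ is Tate for each stratum $Y$.

If $t(P)=0$ on $Y$, then all $u_j$ vanish. In this case $Y$ is a product of finite sets and copies of $\mathbb G_m$, and $M(Y)$ is Tate.

Otherwise, let $\ell$ be the first index with $v_\ell=0$ on $Y$, or $\ell:=n+1$ if there is none. We use the following coordinates on $Y$, besides $P$:
\begin{itemize}
\item $u_j\in\mathbb G_m\smallsetminus\mu_N$, for $0<j<\ell$ with $j\notin I$;
\item $v_j\in\mu_N$, for $0<j<\ell$ with $j\in I$;
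\item $v_j$, ranging over $\{0\}$, $\mu_N$ or $\mathbb G_m$, for $j\geq\ell$.
\end{itemize}
They identify $Y$ with the product of their ranges. If $t(P)=1$ on $Y$, then $M(Y)$ is again Tate.

In the remaining case, $P$ ranges over $C^\circ:=C\smallsetminus t^{-1}\{0,1\}$. Let $i\in[0,\ell)$ be maximal with $\{1,\dots,i\}\subset I$. Write $Y=Y'\times Y''$, where $Y':=C^\circ\times\mu_N^i$ has coordinates $(P,v_1,\dots,v_i)$. Then $M(Y'')$ is Tate. The group $G_i$ fixes $u_j$ for $j>i$, and $v_j$ for $j>i+1$. By the maximality of $i$, the function $v_{i+1}$ is a coordinate of $Y''$ only if it vanishes there. So $G_i$ acts trivially on $Y''$, and $eM(Y)$ is a direct summand of $e_iM(Y')\otimes M(Y'')$.

The group $G_i$ permutes the components of $\overline{Y'}:=\overline C\times\mu_N^i$ transitively. The component $v_1=\dots=v_i=1$ has stabilizer $\{(g,\psi(g),\dots,\psi(g))\}\cong G_0$. On this subgroup, $\Pi_i$ restricts to $W\otimes\psi^{p_0+\dots+p_i}$. By \eqref{eq:partial}, this is the representation on the branches of $t^{-a}\varphi$ for some $a\in A$. Lemma~\ref{lem:phi}(ii) and Frobenius reciprocity show that $\Pi_i$ does not occur in $H^1(\overline{Y'},\mathbb C)$. Neither do its Galois conjugates, because $H^1$ is defined over $\Q$.

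Thus $e_i$ acts as zero on the Jacobian of $\overline{Y'}$, up to isogeny. The motive $M(Y')$ is built equivariantly from the motive $h_1(\overline{Y'})$ of this Jacobian and from Tate motives. Hence $e_iM(Y')$ is Tate, and so is $eM(Y)$.

\smallskip\noindent\emph{Step 4: the weights.}
By Step 3, $eH^{n+1}(X,D)$ is the realization of a mixed Tate motive $H$ over $K$. Its weights lie in $[0,2n+2]$. If $\eta=-1$, then $w=n+1$, and Lemma~\ref{lem:krs} together with \eqref{eq:F} gives $\mathcal I\in\Qb\,\fL_w$.

If $\eta=1$, then $w=n$, and $D$ is a union of only $n$ smooth divisors. In the spectral sequence
\[
E_1^{p,q}=\bigoplus_{|I|=p}H^q(D_I)\Longrightarrow H^{p+q}(X,D),
\]
only terms with $q\geq1$ can therefore contribute to degree $n+1$. They have positive weights, since the $D_I$ are smooth. The weights of $H$ are even, so those of $H(1)$ lie in $[0,2n]$. Now $\mathcal I/(2\pi\ii)$ is the pairing of a class in $F^nH(1)_{\rm dR}$ with a rational homology class. Lemma~\ref{lem:krs} gives $\mathcal I/(2\pi\ii)\in\Qb\,\fL_w$, which completes the proof.
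\end{proof}

\end{document}
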